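\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[Borel orderings without monotone progressions]{Borel orderings of the reals without monotone arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erd\H{o}s and Graham asked whether every linear ordering of $\R$ contains arbitrarily long monotone arithmetic progressions. Ardal, Brown and Jungi\'c used the axiom of choice to construct an ordering with no monotone progression of three terms. We answer the question without choice, by an explicit Borel ordering with no monotone progression of five terms. We also show that the three-term theorem cannot be proved from ZF and dependent choice. Whether a Borel ordering can avoid four terms is left open.
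\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

The problem of arranging numbers so that no arithmetic progression appears in its natural order goes back to the 1970s. It has been studied in several settings:
\begin{itemize}
\item
\emph{Permutations of the positive integers.} Davis, Entringer, Graham and Simmons \cite{DEGS} showed that monotone progressions of three terms are unavoidable, and that five terms can be avoided. Ho \cite{Ho} recently showed that four terms can be avoided.
\item
\emph{Permutations of $\Z$.} Geneson \cite{Geneson} avoided six terms, and Adenwalla \cite{Adenwalla} five.
\item
\emph{Orderings of groups.} Five terms can be avoided in every finite cyclic group \cite{DEGS}. K\'arolyi and Komj\'ath \cite{KK} proved that every solvable group has a well-ordering which avoids six terms.
\end{itemize}

For the real line, Erd\H{o}s and Graham \cite{EG} asked whether every linear ordering contains a monotone $k$-term progression for every $k$. Ardal, Brown and Jungi\'c \cite{ABJ} gave a negative answer by constructing a \emph{chaotic} ordering of $\R$, meaning one with no monotone progression of three terms. The same result is attributed in \cite{KK} to K\'arolyi and K\'os. See also Hirose and Saito \cite{HS} for the structure of chaotic orderings of countable sets.

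The construction in \cite{ABJ} starts from a $2$-adic ordering of $\mathbb{Q}$ and extends it to $\R$ through a Hamel basis. It therefore leaves two basic questions:
\begin{equation}
\label{q1}
\parbox{32em}{$\bullet$ \emph{can the Erd\H{o}s--Graham question be answered without the axiom of choice?}}
\end{equation}
\begin{equation}
\label{q2}
\parbox{32em}{$\bullet$ \emph{can a chaotic ordering of $\R$ be constructed without the axiom of choice?}}
\end{equation}
We know of no earlier answer to either. We show that the answer to \eqref{q1} is yes, and that the answer to \eqref{q2} is no.

\begin{definition}
{\em
Let $\prec$ be a strict linear ordering of an abelian group. A \emph{monotone $k$-term progression} is a sequence
$$
x \prec x+d \prec \cdots \prec x+(k-1)d.
$$
In $\R$, call it \emph{increasing} if $d>0$ and \emph{decreasing} if $d<0$. Call an ordering of $\R$ \emph{$(k,\ell)$-free} if it has no increasing progression of $k$ terms and no decreasing progression of $\ell$ terms. An ordering of $\R$ is \emph{Borel} if $\{(x,y): x\prec y\}$ is a Borel subset of $\R^2$.
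}
\end{definition}

So chaotic means $(3,3)$-free. Our main example is obtained by cutting intervals into three blocks and permuting the blocks, at every scale.

\begin{definition}
\label{defternary}
{\em
For $j,m\in\Z$, call
$$
I_{j,m}:=\left[(m-\tfrac12)3^j,\ (m+\tfrac12)3^j\right)
$$
a \emph{cell of level $j$}. The cell is \emph{low} if $j+m$ is even, and \emph{high} otherwise. Its left, middle and right thirds are the cells $I_{j-1,3m-1}$, $I_{j-1,3m}$ and $I_{j-1,3m+1}$. Rank the thirds as follows:
\begin{equation}
\label{rule}
\begin{aligned}
&\text{in a low cell:} && \text{right},\ \text{left},\ \text{middle};\\
&\text{in a high cell:} && \text{middle},\ \text{right},\ \text{left}.
\end{aligned}
\end{equation}
Since the cells $I_{j,0}$ increase to $\R$, any two distinct reals $x,y$ lie in a smallest common cell, and they lie in different thirds of it. In the \emph{ternary ordering}, $x\prec y$ if the third containing $x$ is ranked before the third containing $y$.
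}
\end{definition}

\begin{theorem}
\label{thmmain}
The ternary ordering is a $(4,5)$-free Borel linear ordering of $\R$. In particular it has no monotone progression of five terms. It is induced by an explicit injection $F:\R\to\R$ which is continuous outside a countable set.
\end{theorem}

The five-term constructions in \cite{DEGS,Adenwalla} also arrange intervals as blocks, and this is the earlier idea closest to ours. There each block is filled with a chaotic ordering. The next result shows that chaotic orderings have no measurable counterpart on $\R$, so a different mechanism is needed. Ours uses only the position of a point, and none of its arithmetic.

\begin{theorem}
\label{thmchaotic}
Let $\prec$ be a chaotic ordering of $\R$. For every $d\neq0$, the set
$$
S_d:=\{x\in\R: x\prec x+d\}
$$
is not Lebesgue measurable and does not have the Baire property. Consequently, every linear ordering of $\R$ which is Lebesgue measurable or has the Baire property, as a subset of $\R^2$, contains a monotone progression of three terms.
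\end{theorem}

Write ZF for Zermelo--Fraenkel set theory without choice, and DC for the axiom of dependent choice.

\begin{corollary}
\label{corchoice}
~
\begin{enumerate}[$(i)$]
\item
It is a theorem of {\em ZF} that $\R$ has a linear ordering with no monotone progression of five terms.
\item
If {\em ZF} is consistent, then {\em ZF+DC} does not prove that $\R$ has a chaotic ordering.
\end{enumerate}
\end{corollary}

It matters in Theorem \ref{thmchaotic} that three-term progressions are forbidden in both directions. They can be forbidden in one direction while the other stays bounded.

\begin{proposition}
\label{propshell}
There is an explicit $(3,9)$-free Borel ordering of $\R$.
\end{proposition}

Theorem \ref{thmmain} extends to many other groups. At the price of longer progressions, the function $F$ can also be replaced by a continuous one.

\begin{proposition}
\label{propgroups}
Every second countable locally compact abelian group, and every separable Banach space, has a Borel linear ordering with no monotone progression of five terms.
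\end{proposition}

\begin{proposition}
\label{propcont}
There is a continuous function $W:\R\to\R$ which is neither non-decreasing nor non-increasing along any arithmetic progression of $301$ distinct terms.
\end{proposition}

These results do not determine the exact threshold. The least $k$ for which some Borel ordering of $\R$ has no monotone $k$-term progression is $4$ or $5$, and we do not know which. See Remark \ref{remopen}.

\bigskip

{\bf Organization of the paper:}
\begin{itemize}
\item
Section \ref{s2} studies the ternary ordering and proves Theorem \ref{thmmain}.
\item
Section \ref{s3} treats chaotic orderings, and proves Theorem \ref{thmchaotic} and Corollary \ref{corchoice}.
\item
Section \ref{s4} constructs the ordering of Proposition \ref{propshell}.
\item
Section \ref{s5} proves Propositions \ref{propgroups} and \ref{propcont}, and lists the cases left open.
\end{itemize}

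\section{The ternary ordering}
\label{s2}

In this section $\prec$ is the relation of Definition \ref{defternary}. No form of choice is used. For sets $I,J$, write $I\prec J$ if $x\prec y$ for all $x\in I$ and $y\in J$.

\begin{lemma}
\label{lemF}
There is an injection $F:\R\to\R$, continuous outside a countable set, such that $x\prec y$ if and only if $F(x)<F(y)$. Hence $\prec$ is a Borel linear ordering.
\end{lemma}

\begin{proof}
Let $r_j(x)\in\{0,1,2\}$ be the rank, under \eqref{rule}, of the cell of level $j$ containing $x$ among the thirds of its parent cell. Put
\begin{equation}
F(x):=\sum_{j\in\Z}4^j\,\big(r_j(x)-r_j(0)\big).
\end{equation}
On a bounded set, the terms with large $j$ vanish identically. So the series converges locally uniformly. Each term is a step function, so $F$ is Borel, and it is continuous except possibly at endpoints of cells.

Let $x\ne y$, and let $j$ be the largest level at which they lie in different cells. Then $r_i(x)=r_i(y)$ for $i>j$, while $r_j(x)\neq r_j(y)$ and
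$$
\sum_{i<j}4^i\,|r_i(y)-r_i(x)|\le \tfrac23\,4^j .
$$
Therefore $F(y)-F(x)$ is non-zero and has the sign of $r_j(y)-r_j(x)$.
\end{proof}

Low and high cells alternate along each level. The next lemma says that the ordering alternates with them, even across boundaries that were created at much larger scales.

\begin{lemma}
\label{lemalt}
Let $I$ and $J$ be adjacent cells of the same level, with $I$ low and $J$ high. Then $I\prec J$.
\end{lemma}

\begin{proof}
Since
$$
(j-1)+(3m\pm1)\equiv j+m \pmod 2,
$$
the left and right thirds of a cell have the same type as the cell, and the middle third has the opposite type. We use induction on the number of levels between $I,J$ and the smallest cell containing both.

Suppose first that $I$ and $J$ have the same parent. If the parent is low, then $J$ is its middle third, which is ranked last. If the parent is high, then $I$ is its middle third, which is ranked first. In both cases $I\prec J$.

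Otherwise the parents $I'\supset I$ and $J'\supset J$ are adjacent, and $I$ and $J$ are outer thirds of them. So $I'$ is low and $J'$ is high. By induction $I'\prec J'$, and hence $I\prec J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
By Lemma \ref{lemF}, only the statement about progressions remains. Let $x_0\prec x_1\prec\cdots\prec x_{k-1}$ be a monotone progression with difference $d$. Choose $j$ with
\begin{equation}
\label{scale}
3^{j-1}\le |d|<3^j .
\end{equation}

\noindent $(i)$ \emph{The progression meets at most two cells of level $j$.}
Since $|d|<3^j$, successive terms lie in equal or adjacent cells of level $j$. If three cells were met, the progression would pass through three consecutive cells in turn. By Lemma \ref{lemalt}, the middle one precedes both of the others or follows both of them. This contradicts monotonicity.

\smallskip
\noindent $(ii)$ \emph{Each cell of level $j$ contains at most two terms.}
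The cells are half-open and $|d|\ge 3^{j-1}$, so different terms lie in different cells of level $j-1$. Three terms in one cell of level $j$ would therefore occupy its three thirds, with the middle term in the middle third. By \eqref{rule} the middle third is ranked first or last. This again contradicts monotonicity.

\smallskip
It follows that $k\le4$.

\smallskip
\noindent $(iii)$ \emph{There is no increasing progression of four terms.}
Suppose that $k=4$ and $d>0$. By $(i)$ and $(ii)$, we have $x_0,x_1\in I$ and $x_2,x_3\in J$, where $J$ is the right neighbour of $I$ at level $j$. Since $x_1\prec x_2$, Lemma \ref{lemalt} shows that $I$ is low and $J$ is high.

In a low cell, the only pair of thirds ranked in left-to-right order is (left, middle). So $x_0$ lies in the left third of $I$ and $x_1$ in its middle third, which gives
$$
d=x_1-x_0<2\cdot3^{j-1}.
$$
In a high cell, the only such pair is (middle, right). So $x_2$ lies in the middle third of $J$. Two whole thirds separate the middle thirds of $I$ and $J$, and therefore
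$$
d=x_2-x_1>2\cdot 3^{j-1}.
$$
This contradiction completes the proof.
\end{proof}

\begin{remark}
{\em
The ternary ordering does contain decreasing progressions of four terms. For instance,
$$
0.45\prec-0.1\prec-0.65\prec-1.2 .
$$
The first two terms lie in the right and middle thirds of the low cell $I_{0,0}$. The last two lie in the right and left thirds of the high cell $I_{0,-1}$.
}
\end{remark}

\section{Chaotic orderings}
\label{s3}

This section works in ZF+DC. We start with a rigidity property of chaotic orderings, which is known in various forms; see \cite{DEGS,HS}. A short proof is included.

\begin{lemma}
\label{lemrigid}
In a chaotic ordering of $\Z$, either all even integers precede all odd integers, or all odd integers precede all even integers.
\end{lemma}

\begin{proof}
For $h\ge1$, each integer $u$ either precedes both $u-h$ and $u+h$, or follows both. In the second case call $u$ an \emph{$h$-peak}. Along each residue class modulo $h$, the $h$-peaks and the other points alternate.

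After reversing the ordering if necessary, assume that the $1$-peaks are the odd integers. We show by induction on odd $n$ that an even integer precedes any integer at distance $n$ from it. This holds for $n=1$.

Let $n\ge3$, and suppose that an odd integer $m$ precedes one of $m\pm n$. Then it precedes both. By the induction hypothesis, $m-n+2$ and $m+n-2$ precede $m$. Hence
$$
m-n+2\prec m-n \qquad\text{and}\qquad m+n-2\prec m+n,
$$
so $m-n$ and $m+n$ are both $2$-peaks. But they are $n$ steps of size $2$ apart, and $n$ is odd. This contradicts the alternation of $2$-peaks.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmchaotic}]
Fix $d\ne0$, $x\in\R$, and an odd integer $n\geq 1$. Apply Lemma \ref{lemrigid} to the ordering induced on $x+(d/n)\Z$. It shows that one of the sets
$$
E:=x+\frac dn\,(2\Z) \qquad\text{and}\qquad O:=x+\frac dn\,(2\Z+1)
$$
wholly precedes the other. The points $x$, $x+2d/n$ and $x+2d$ lie in $E$. The points $x+d$ and $x+d+2d/n$ lie in $O$. Therefore
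\begin{equation}
\label{sym}
S_d+\frac{2d}{n}=S_d \qquad\text{and}\qquad S_d+d=\R\setminus S_d .
\end{equation}
By the first identity, $S_d$ is invariant under a dense group of translations.

We now use two standard zero--one laws for a subset of $\R$ which is invariant under such a group. If it is measurable, then it is null or conull, by the Lebesgue density theorem. If it has the Baire property, then it is meagre or comeagre \cite[Theorem 8.46]{Kechris}. The second identity in \eqref{sym} rules out all four possibilities. This proves the first assertion.

For the second, suppose that $\{(x,y):x\prec y\}$ is measurable or has the Baire property. The same is then true of $\{(x,d):x\prec x+d\}$. By the theorem of Fubini or of Kuratowski--Ulam, some section $S_d$ with $d\neq0$ is measurable or has the Baire property. So $\prec$ is not chaotic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corchoice}]
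\noindent $(i)$ The ordering of Section \ref{s2}, and the proof that it is $(4,5)$-free, use no choice.

\noindent $(ii)$ Shelah \cite{Shelah}, refining work of Solovay \cite{Solovay}, proved the following. If ZF is consistent, then so is ZF+DC together with the statement that every set of reals has the Baire property. By Theorem \ref{thmchaotic}, this theory proves that $\R$ has no chaotic ordering.
\end{proof}

\section{Shell orderings}
\label{s4}

This section proves Proposition \ref{propshell}. Let $C=[m-h,m+h)$ be an interval with \emph{centre} $m$. Its \emph{left shells} and \emph{right shells} are the intervals
$$
[m-2r,\,m-r) \qquad\text{and}\qquad [m+r,\,m+2r), \qquad \text{for } r=h/2,\ h/4,\ \ldots
$$
The shells and the singleton $\{m\}$ partition $C$. Call these sets the \emph{parts} of $C$, and arrange them in this order:
\begin{itemize}
\item the left shells, from right to left;
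\item then the right shells, from right to left;
\item then $\{m\}$.
\end{itemize}

Let $C_0:=[0,1)$. Let $C_{n+1}$ be the interval of length $4^{n+1}$ which has $C_n$ as its leftmost shell if $n$ is even, and as its rightmost shell if $n$ is odd. The $C_n$ increase to $\R$. A \emph{box} is one of the $C_n$, or an interval obtained from one of them by repeatedly passing to a shell.

Two boxes are nested or disjoint. A box properly contained in a box $C$ lies in a shell of $C$, so its length is at most a quarter of that of $C$. Hence two distinct reals $x,y$ lie in a smallest common box, and in different parts of it. In the \emph{shell ordering}, $x\prec y$ if the part containing $x$ comes before the part containing $y$.

This is a linear ordering. Indeed, three distinct points do not all lie in one part of their smallest common box, and two points in the same part compare in the same way with the third. So there are no cycles of length three. The ordering is Borel because there are only countably many boxes and parts. From the arrangement of the parts, for $x<y$ we have
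\begin{equation}
\label{up}
x\prec y \quad\Longleftrightarrow\quad x<m\le y,
\end{equation}
where $m$ is the centre of the smallest box containing $x$ and $y$.

\begin{proof}[Proof of Proposition \ref{propshell}]
\noindent $(i)$ \emph{There is no increasing progression of three terms.}
Suppose that $a\prec b\prec c$ with $b-a=c-b=\delta>0$. Let $C$ be the smallest box containing $a$ and $b$, and let $C'$ be the smallest box containing $b$ and $c$. By \eqref{up}, their centres satisfy
$$
a<m\le b<m'\le c .
$$
So $C\ne C'$. Both boxes contain $b$, so one of them lies in a shell of the other.

If $C\subset C'$, then $a$ and $b$ lie in a left shell $[m'-2r,m'-r)$, and
$$
\delta=b-a<r<m'-b\le\delta .
$$
If $C'\subset C$, then $b$ and $c$ lie in a right shell $[m+r,m+2r)$, and
$$
\delta=c-b<r\le b-m<\delta .
$$
Both cases are impossible.

\smallskip
\noindent $(ii)$ \emph{There is no decreasing progression of nine terms.}
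Let $y_i:=y_0+i\delta$ for $0\le i\le8$, where $\delta>0$. It is enough to find $i$ with $y_i\prec y_{i+1}$.

Let $C$ be the smallest box which contains $y_4$ and has length at least $2\delta$, and let $m$ be its centre. Either $y_4=m$, or $y_4$ lies in a shell of $C$. By minimality, such a shell has length $r<2\delta$. In both cases $|y_4-m|<4\delta$, so $y_i<m\le y_{i+1}$ for some $0\le i\le7$.

These two points lie in $[m-\delta,m+\delta)\subseteq C$, and they lie in different parts of $C$. So $C$ is their smallest common box, and \eqref{up} gives $y_i\prec y_{i+1}$.
\end{proof}

\section{Other groups and continuous functions}
\label{s5}

We first transfer the ternary ordering to the circle.

\begin{lemma}
\label{lemcircle}
The group $\mathbb{T}:=\R/2\Z$ has a Borel linear ordering with no monotone progression of five terms.
\end{lemma}

\begin{proof}
Identify $\mathbb{T}$ with $[-\frac12,\frac32)=I_{0,0}\cup I_{0,1}$, and restrict the ternary ordering to this set. Compare real numbers through their images in $\mathbb{T}$.

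Translation by $2$ maps each cell of level $j\le0$ to a cell of the same level and type. So the thirds of such a cell still compare according to \eqref{rule}. Lemma \ref{lemalt} still holds at level $0$, because $I_{0,0}\prec I_{0,1}$. The induction in its proof then gives it at every level $j\le0$.

Lift a monotone five-term progression in $\mathbb{T}$ to a progression in $\R$ with difference $0<|d|\le1$. The case $|d|=1$ is excluded, because the terms are distinct in $\mathbb{T}$. So the level $j$ in \eqref{scale} satisfies $j\le0$. Steps $(i)$ and $(ii)$ of the proof of Theorem \ref{thmmain} now apply, and they allow at most four terms.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propgroups}]
Each of these groups $G$ has a sequence of continuous homomorphisms $\chi_n:G\to\mathbb{T}$ which separates points. In the locally compact case, take a countable dense subset of the dual group. For a separable Banach space, take the maps $\varphi/q \bmod 2$, where $q$ is a positive integer and $\varphi$ runs through a countable separating family of bounded real-linear functionals.

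Order $G$ lexicographically by $(\chi_1,\chi_2,\ldots)$, using Lemma \ref{lemcircle} in each coordinate. This ordering is Borel. Given a monotone progression with difference $d$, let $n$ be least with $\chi_n(d)\ne0$. Successive terms agree in the first $n-1$ coordinates and differ in the $n$th. So $\chi_n$ maps the progression to a monotone progression in $\mathbb{T}$, which has at most four terms.
\end{proof}

The last proof applies the classical oscillation estimate for series of Takagi--Knopp type \cite{Knopp}.

\begin{proof}[Proof of Proposition \ref{propcont}]
Let $\|t\|$ be the distance from $t$ to $\Z$, and put
$$
W(x):=\sum_{i\in\Z}5^{-i}\,\|25^ix\| .
$$
The $i$th term is at most $\min(5^{-i},5^i|x|)$. So the series converges locally uniformly, and $W$ is continuous.

Consider a progression of $301$ terms with step $\delta>0$. Choose $j$ with $\frac1{200}<25^j\delta\le\frac18$. After multiplication by $25^j$, the progression spans an interval of length more than $\frac32$. This interval contains three consecutive multiples of $\frac12$. Choose terms $y_1<y_2<y_3$ such that $25^jy_1$, $25^jy_2$ and $25^jy_3$ lie within $\frac1{16}$ of these three points.

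The increments of the $j$th term of $W$ over $[y_1,y_2]$ and $[y_2,y_3]$ have opposite signs, and each has absolute value at least $\frac38\,5^{-j}$. Both intervals have length at most $\frac58\,25^{-j}$. So over either interval, the other terms change by at most
$$
\sum_{i<j}5^{i}\cdot\tfrac58\,25^{-j}+\sum_{i>j}\tfrac12\,5^{-i}
=\left(\tfrac5{32}+\tfrac4{32}\right)5^{-j}<\tfrac38\,5^{-j}
$$
in total. Hence $W(y_2)$ lies strictly above both $W(y_1)$ and $W(y_3)$, or strictly below both.
\end{proof}

\begin{remark}
\label{remopen}
{\em
The reflection $x\mapsto-x$ exchanges increasing and decreasing progressions, so it is enough to consider $3\le k\le\ell$. A $(k,\ell)$-free Borel ordering of $\R$ exists if $k\ge4$ and $\ell\ge5$, and also if $k=3$ and $\ell\ge9$. None exists for $(3,3)$. The pairs not decided here are $(4,4)$, and $(3,\ell)$ for $4\le\ell\le8$.
}
\end{remark}

\begin{thebibliography}{99}

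\bibitem{Adenwalla}
S.~Adenwalla.
Avoiding monotone arithmetic progressions in permutations of integers.
\emph{Discrete Math.}, 347(11):114183, 2024.

\bibitem{ABJ}
H.~Ardal, T.~Brown, and V.~Jungi\'c.
Chaotic orderings of the rationals and reals.
\emph{Amer. Math. Monthly}, 118(10):921--925, 2011.

\bibitem{DEGS}
J.~A. Davis, R.~C. Entringer, R.~L. Graham, and G.~J. Simmons.
On permutations containing no long arithmetic progressions.
\emph{Acta Arith.}, 34(1):81--90, 1977.

\bibitem{EG}
P.~Erd\H{o}s and R.~L. Graham.
\emph{Old and New Problems and Results in Combinatorial Number Theory}.
Monographies de L'Enseignement Math\'ematique 28, Geneva, 1980.

\bibitem{Geneson}
J.~Geneson.
Forbidden arithmetic progressions in permutations of subsets of the integers.
\emph{Discrete Math.}, 342(5):1489--1491, 2019.

\bibitem{HS}
M.~Hirose and S.~Saito.
Characterization of order structures avoiding three-term arithmetic progressions.
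Preprint, 2024.

\bibitem{Ho}
B.~S. Ho.
A 4AP-free permutation of the positive integers.
arXiv:2609.12780, 2026.

\bibitem{KK}
G.~K\'arolyi and P.~Komj\'ath.
Well ordering groups with no monotone arithmetic progressions.
\emph{Order}, 34:299--306, 2017.

\bibitem{Kechris}
A.~S. Kechris.
\emph{Classical Descriptive Set Theory}.
Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{Knopp}
K.~Knopp.
Ein einfaches Verfahren zur Bildung stetiger nirgends differenzierbarer Funktionen.
\emph{Math. Z.}, 2:1--26, 1918.

\bibitem{Shelah}
S.~Shelah.
Can you take Solovay's inaccessible away?
\emph{Israel J. Math.}, 48(1):1--47, 1984.

\bibitem{Solovay}
R.~M. Solovay.
A model of set-theory in which every set of reals is Lebesgue measurable.
\emph{Ann. of Math. (2)}, 92:1--56, 1970.

\end{thebibliography}
\end{document}
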